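\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{[#1]_{\rm av}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Inequalities between Temperature and Disorder Chaos in
three-dimensional Ising Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove inequalities between temperature and disorder chaos for the
Gaussian Edwards-Anderson spin glass in any dimension $d\ge2$. Up to a
subpolynomial factor, a small temperature change affects the bond
correlations at least as much as a disorder change of equal size,
uniformly in the volume. The same holds for the spin overlap at weak
chaos. A converse bound is governed by $T_2^{3/2}-T_1^{3/2}$. The
domain-wall chaos exponents obey
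$1/2\le\zeta_J\le\zeta_T\le d/2-\theta$.
\end{abstract}

\maketitle

According to scaling theories \cite{mckay,fh,bm}, the equilibrium state
of the Edwards-Anderson spin glass \cite{ea} responds in the same
chaotic way to a change of temperature and to a random change of the
couplings. The evidence has been numerical. Following work in two and
four dimensions \cite{ny,sasaki}, Katzgraber and Krz\c{a}ka{\l}a
\cite{kk} found in three dimensions (3D), for sizes $L\le10$, that the
two effects have compatible exponents and scaling functions. They
measured temperature changes by $T_2^{3/2}-T_1^{3/2}$ and found
temperature chaos to be the weaker effect by a constant factor.
Simulations with thermal boundary conditions support a common exponent
\cite{wmk}.

Rigorous work has treated the two effects separately. Disorder chaos in
the short-range model was proved by Chatterjee \cite{chatterjee} at zero
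temperature and by Chen, Kim, and Sen \cite{cks} at all temperatures.
Temperature chaos has been proved in mean-field models
\cite{panchenko,al2} and related, conditionally, to reentrance
\cite{noo}. For the continuum directed polymer it is known at widely
separated temperatures, with a heuristic link to disorder chaos
\cite{ggh}. The obstacle to such a link is that a temperature change
brings in no fresh randomness. Indeed, pure spherical $p$-spin models
have no temperature chaos at low temperature \cite{subag}.

Here we bound each effect by the other for the very model simulated in
Ref.~\cite{kk}. We know of no published inequality of this kind for a
short-range spin glass. The inequalities assume neither the droplet
picture nor replica symmetry breaking.

We first introduce the model and our tools, and then state three
theorems next to the scaling predictions that they address. The proofs
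and a discussion follow.

\paragraph*{Model and analytical method}

The Hamiltonian is
\be
\mathcal H=-\sum_e J_es_e,\qquad s_e=S_iS_j\ \text{ for }e=\langle ij\rangle,
\ee
with $S_i=\pm1$ and independent standard Gaussian $J_e$. The lattice is
hypercubic and periodic, of even side $L\ge4$ and dimension $d\ge2$,
with $N=L^d$ sites and $M=dN$ bonds. Thermal and disorder averages are
$\langle\cdots\rangle$ and $\av{\cdots}$. For functions of the couplings
we put $(u,v)=\av{u\cdot v}$ and $\|u\|^2=(u,u)$, and $\nabla$ has
components $\partial_e=\partial/\partial J_e$.

A temperature perturbation takes $\beta=1/T$ to $\beta'=\beta+\delta$.
A disorder perturbation is
\be
\tilde J_e=\rho\,(J_e+x_e\Delta J),\qquad \rho=(1+\Delta J^2)^{-1/2},
\ee
with new independent standard Gaussians $x_e$. For an observable
$\Phi_\beta(J)$ let $\hat\Phi=\Phi/\|\Phi\|$ and define
\be
Q_T=(\hat\Phi_\beta,\hat\Phi_{\beta'}),\qquad
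Q_J=\big(\hat\Phi(J),\hat\Phi(\tilde J)\big).
\ee
At fixed $L$ and to leading order, $1-Q_T=\chi_T\delta^2/2$ and
$1-Q_J=\chi_J\Delta J^2/2$, with the {\em chaos susceptibilities}
\be
\chi_T=\|\partial_\beta\hat\Phi\|^2
=\min_a\frac{\|\partial_\beta\Phi-a\Phi\|^2}{\|\Phi\|^2},\quad
\chi_J=\|\nabla\hat\Phi\|^2 .
\label{chi}
\ee

We use two observables. The first is the vector
$\Phi=(\langle S_iS_j\rangle/N)_{i,j}$. Then $(\Phi_\beta,\Phi_{\beta'})$
is the mean square spin overlap $\av{\langle q^2\rangle}$ between the
two systems, and $Q$ is the chaoticity parameter of Ref.~\cite{kk} in
the version where each overlap is averaged separately. The second is
the reduced domain-wall free energy $X=\ln Z^{\rm P}-\ln Z^{\rm AP}$,
for which $Q$ is the correlation used in Refs.~\cite{bm,sasaki}. In the
antiperiodic (AP) system, $s_e=-S_iS_j$ on the bonds joining two fixed
adjacent layers.

We also follow the bond correlations $m_e=\langle s_e\rangle$ through
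\begin{align}
D_T&=M^{-1}\sum_e\|m_e(\beta,J)-m_e(\beta',J)\|^2,\\
D_J(\beta,\Delta J)&=M^{-1}\sum_e\|m_e(\beta,J)-m_e(\beta,\tilde J)\|^2 .
\end{align}
Each equals $q^\ell_{11}+q^\ell_{22}-2q^\ell_{12}$, where $q^\ell_{ab}$
is the mean link overlap between replicas of systems $a$ and $b$.

Three standard tools are needed. The first is the expansion in Hermite
polynomials \cite{book}. Let $n_e$ be the degree in $J_e$ and
$\cN=\sum_en_e$. Then $\|\nabla u\|^2=(u,\cN u)$ and
$(u(J),u(\tilde J))=(u,\rho^{\cN}u)$. In particular
$1-Q_J\le\chi_J\Delta J^2/2$ for all $\Delta J$.

The second is the Brascamp-Lieb inequality \cite{bl}. For a density
proportional to $e^{-|J|^2/2-V(J)}$ with $V$ smooth and convex,
\be
{\rm Var}\,u\le{\rm E}\big[\nabla u\cdot(1+\nabla^2V)^{-1}\nabla u\big]
\le{\rm E}|\nabla u|^2 .
\label{BL}
\ee
The case $V=0$ is the Poincar\'e inequality.

The third is the cavity form. As a function of one coupling,
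\be
Z\propto\cosh(\beta J_e+h_e),\qquad m_e=\tanh(\beta J_e+h_e),
\label{cavity}
\ee
where $h_e$ does not depend on $J_e$. Call the $2d$ bonds at an even
site a {\em star}. The $N/2$ stars partition the bonds. Let $G_e$ be the
indicator that the other couplings in the star of $e$ all lie in
$[-1,1]$. Flipping the central spin shows that $|h_e|\le(2d-1)\beta$
when $G_e=1$.

Throughout, we fix a number $p\ge1$ and a compact interval
$I\subset(0,\infty)$ containing $\beta$ and $\beta'$. We put
$h_0=(2d-1)\max I$. The positive constants $c$, $C$, and $\delta_0$
depend only on $d$, $I$, and $p$, and may change from line to line.

\paragraph*{Disorder and Temperature Chaos}

In the scaling picture \cite{fh,bm} a domain wall has free energy
$L^\theta$ and contains $L^{d_{\rm s}}$ bonds. A disorder perturbation
shifts its free energy by $\Delta J\,L^{d_{\rm s}/2}$, which gives the
chaos exponent $\zeta=d_{\rm s}/2-\theta$. To obtain the same exponent
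for temperature one {\em assumes} that the entropy of the wall is also
of order $L^{d_{\rm s}/2}$.

On the disorder side, gauge symmetry gives a bound
\cite{chatterjee,cks}. Reversing all couplings between two adjacent
layers parallel to the AP seam changes the sign of $X$. The Poincar\'e
inequality in these couplings bounds $\|X\|^2$ by their share of
$\|\nabla X\|^2$. There are $L$ disjoint sets of this kind, so that
\be
\chi_J\ge L\qquad\text{for }\Phi=X .
\label{gauge}
\ee
Likewise $\|\nabla\langle S_iS_j\rangle\|^2\ge
{\rm dist}(i,j)\|\langle S_iS_j\rangle\|^2$. For the spin overlap,
$\chi_J$ thus grows at least linearly in $L$ whenever
$\av{\langle q^2\rangle}$ stays away from zero. In any phase
$\|\Phi\|^2\ge1/N$ by the terms $i=j$, and $\chi_J\ge c/N$ because
$\|m_e\|\ge c$.

Our first result transfers such bounds to temperature. The loss is the
factor
\be
k(\delta)=\exp\big\{-C\,[\ln(1/|\delta|)]^{2/3}\big\},
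\ee
which vanishes more slowly than any power of $\delta$.

{\em Theorem 1.} Let $\Phi$ be either observable. For $\Phi=X$ assume
$\|X\|\ge N^{-p}$ on $I$. If $0<|\delta|\le\min(\delta_0,N^{-1/2})$, then
\be
1-Q_T\ \ge\ k(\delta)\,\delta^2\chi_J\ \ge\ k(\delta)\,(1-Q_J),
\label{thm1}
\ee
with $\chi_J$ and $Q_J$ taken at $\beta'$ and $\Delta J=|\delta|$.
For large $L$,
\be
\chi_T\ge k(1/N)\,\chi_J .
\label{thm1b}
\ee

In a spin-glass phase the chaoticity parameter of Ref.~\cite{kk}
therefore has $\chi_T\ge L^{1-o(1)}$.

For an upper bound we need a geometric wall at $T>0$. Draw bond
variables $s$ from the periodic system and, independently, $s'$ from the
AP system. Let $\Gamma=\{e:s_e\ne s'_e\}$. The {\em wall} $W$ is the set
of bonds of $\Gamma$ whose two ends are joined by a path avoiding
$\Gamma$. This discards the boundaries of thermally flipped clusters.
Put $w_e=(m_e^{\rm P}-m_e^{\rm AP})/2$, so that $\partial_eX=2\beta w_e$.
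The energy of the wall is $\Delta E=\partial_\beta X$.

{\em Theorem 2.} For $\Phi=X$, large $L$, and $\|X\|\ge N^{-p}$ on $I$,
\be
k(1/N)\sum_e\|w_e\|^2\le\chi_T\|X\|^2\le\|\Delta E\|^2
\le4\av{\langle|W|\rangle}.
\label{thm2}
\ee
Up to constant factors, the mean square entropy of the wall lies between
the same outer bounds.

Both outer terms measure the size of the wall, and at $T=0$ one has
$\sum_ew_e^2=|W|$. Suppose that the following exponents exist:
$\|X\|\sim L^\theta$, $\sum_e\|w_e\|^2\sim L^{d_{\rm s}}$,
$\av{\langle|W|\rangle}\sim L^{d_W}$, and
$\chi_{T,J}\sim L^{2\zeta_{T,J}}$ for $\Phi=X$. Then the assumption on
$\|X\|$ holds, and Eqs.~(\ref{gauge}) and (\ref{thm2}) give
\be
\frac12\le\zeta_J=\frac{d_{\rm s}}2-\theta\le\zeta_T\le
\frac{d_W}2-\theta\le\frac d2-\theta .
\label{exponents}
\ee

The last result does not tie the perturbation to the system size. It
therefore covers systems much larger than the chaotic length.

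{\em Theorem 3.} For every $L$ and $0<|\delta|\le\delta_0$,
\be
D_T\ge k(\delta)\,D_J(\beta',|\delta|).
\label{thm3}
\ee
Conversely, for every $L$, any temperatures $0<T_1<T_2\le2$, and any
$0<\Delta J\le1$,
\begin{align}
D_T\le{}&D_J(1/T_1,\Delta J)+D_J(1/T_2,\Delta J)\nonumber\\
&+2\ln\frac4{T_1}\,
\bigg(\frac{T_2^{3/2}-T_1^{3/2}}{\Delta J}\bigg)^{2}.
\label{thm3b}
\end{align}

The scaling variable of Ref.~\cite{kk} thus appears in an exact bound.

\paragraph*{Lower bounds}

When $J_e$ is large, the bond is satisfied whatever its surroundings do,
up to corrections in powers of $e^{-2\beta J_e}$. The surroundings set
the amplitudes of these corrections, but only the temperature sets
their rates. We build a test function that detects the rates, and then
add up the signals of all stars. Strong bonds are a familiar tool for
this model \cite{ah}, and the test function is a version of Prony's
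classical filter for sums of exponentials.

{\em Lemma 1.} Let $x$ be a standard Gaussian. For every large integer
$R$ and $\beta\in I$ there is an odd function $\nu_\beta$ with
${\rm E}\nu_\beta(x)^2=1$ such that
$g(\beta',h)={\rm E}[\nu_\beta(x)\tanh(\beta'x+h)]$ obeys, for
$|h|\le h_0$,
\be
|g(\beta,h)|\le\eta,\qquad|\partial_{\beta'}g(\beta,h)|\ge\kappa .
\label{test}
\ee
Here $\eta=e^{-cR^3}$ and $\kappa=e^{-CR^2}$. Moreover
$\|\nu_\beta-\nu_{\beta'}\|\le|\delta|/\kappa$.

{\em Proof.} Put $n=R^2$ and define $a(z)=\sum_{j=0}^{2n}a_jz^j$ by
\[
a(z)=(1-z)(1-e^{2\beta/n}z)\prod_{l=2}^n(1-e^{2\beta l/n}z)^2 .
\]
Then $a_0=1$ and $\sum_j(|a_j|+|\partial_\beta a_j|)\le C^n$. Let $\psi$
be the odd function equal to $a_j$ on $[R+j/n,R+(j+1)/n)$ and to zero at
all other $x>0$. With $\varphi$ the Gaussian density, put
$\Lambda=\|\psi/\varphi\|$ and $\nu_\beta=\psi/(\Lambda\varphi)$. Since
$\psi$ is supported on $R\le|x|\le R+3$, we have
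$n^{-1/2}\le\Lambda\le e^{CR^2}$ and
$\|\partial_\beta\psi/\varphi\|\le e^{CR^2}$. This gives the last claim.

The Laplace transform $\tilde\psi(y)=\int_0^\infty\psi(x)e^{-2yx}dx$ is
\[
\tilde\psi(y)=e^{-2yR}\,a(e^{-2y/n})\int_0^{1/n}e^{-2yx}dx .
\]
It has simple zeros at $0$ and $\beta$, and double zeros at
$2\beta,\dots,n\beta$. Expanding the hyperbolic tangent on the support
of $\psi$ gives
\be
g(\beta',h)=\frac4\Lambda\sum_{l\ge1}(-1)^l\cosh(2lh)\,\tilde\psi(l\beta').
\ee
Because ${\rm E}|\nu_\beta|\le1$, the terms $l>n$ contribute at most
$\sum_{l>n}8l(R+3)e^{2l(h_0-\beta R)}\le e^{-cR^3}$ to $g$ and to
$\partial_{\beta'}g$ at $\beta'=\beta$. The terms $l\le n$ vanish in
$g$, and only $l=1$ survives in the derivative. For that term,
\[
|\tilde\psi'(\beta)|\ge\frac{c\,e^{-2\beta R}}{n^3}
\prod_{j=1}^{n-1}\Big(\frac{2\beta j}n\Big)^2\ge e^{-CR^2},
\]
since $n!\ge(n/e)^n$. This proves Eq.~(\ref{test}). $\square$

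From now on $R$ is the least integer for which $\eta\le|\delta|^{2p+6}$.
Then $R\le C[\ln(1/|\delta|)]^{1/3}$, so every fixed power of $\kappa$ is
at least $k(\delta)$. For $|\delta|\le\delta_0$ we have
$4\eta/\kappa\le|\delta|\le\kappa/4$. Also
$|\partial^2_{\beta'}g|\le{\rm E}|\nu_\beta|x^2<2$. Taylor's formula
now yields
\be
|g(\beta',h)|\ge\kappa|\delta|/2\qquad(|h|\le h_0),
\label{signal}
\ee
and by continuity the sign of $g(\beta',h)$ does not depend on $h$.

Choose one of the $2d$ directions, and let $e=e(b)$ be the bond that
leaves the center of star $b$ in that direction. Let ${\rm E}_e$ and
${\rm E}_b$ average over $J_e$ and over the couplings of $b$. Define the
orthogonal projections
\be
A_b=1-{\rm E}_b,\qquad
P_bu=G_e\,\nu_\beta(J_e)\,{\rm E}_e[\nu_\beta(J_e)u],
\ee
and define $P'_b$ in the same way with $\nu_{\beta'}$. Operators of
different stars commute. Since the test functions are odd,
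$P_b,P'_b\le A_b$. Hence $\cA=\sum_bA_b$ commutes with $\cP=\sum_bP_b$
and with $\cP'=\sum_bP'_b$. Put
\[
\epsilon=|\delta|/\kappa,\qquad\lambda=(1+2\epsilon^2\cA)^{-1}.
\]

{\em Lemma 2.} For $f=1$ or $f=\cA$, and all $u,u'$,
\begin{align}
\big(u'-u,f(u'-u)\big)\ge{}&\tfrac14(u',f\lambda\cP u')-(u,f\lambda\cP u)
\nonumber\\
&-\tfrac1{4\epsilon^2}(u',f\lambda\cP'u').
\label{sum}
\end{align}

{\em Proof.} The function $\nu_\beta-\nu_{\beta'}$ has mean zero and
norm at most $\epsilon$, so $P_b\le2P'_b+2\epsilon^2A_b$. Therefore
\[
\cP(\cP-1)=\sum_{b\ne b'}P_bP_{b'}\le2\cA\cP'+2\epsilon^2\cA\cP .
\]
The eigenvalues of $\cP$ are nonnegative integers. The operator
$\omega=1-(1-\lambda)^{\cP}$ thus satisfies $0\le\omega\le1$ and
\[
\lambda\cP\ge\omega\ge\lambda\cP-\frac{\lambda^2}2\cP(\cP-1)
\ge\frac{\lambda\cP}2-\frac{\lambda\cP'}{2\epsilon^2},
\]
where we used $\lambda\cA\le1/(2\epsilon^2)$. These inequalities hold on
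each eigenspace of $\cA$, so they may be multiplied by $f$. The left
side of Eq.~(\ref{sum}) is at least
$(u'-u,f\omega(u'-u))\ge\frac12(u',f\omega u')-(u,f\omega u)$, and the
claim follows. $\square$

The next lemma removes the restriction $G_e=1$.

{\em Lemma 3.} Let $Y$ be either $\partial_e\langle S_iS_j\rangle$ or
the difference of the values of $m_e$ in two systems that have the same
temperature and the same couplings on the star $b\ni e$. Then
$\av{Y^2}\le C\av{G_eY^2}$.

{\em Proof.} Fix everything outside $b$, and let $y\in\mathbb R^{2d}$ be
the couplings of $b$. Then $Y=U/(Z_1Z_2)$. The partition functions obey
$|\ln[Z_i(y)/Z_i(0)]|\le\beta|y|_1$, and $U$ lies in the span of the
functions $e^{2\beta l\cdot y}$ with $l\in\{0,\pm1\}^{2d}$. These
finitely many functions are linearly independent on the cube
$[-1,1]^{2d}$. So the coefficients of $U$ are at most $C$ times its
$L^2$ norm on the cube, uniformly for $\beta\in I$. It follows that
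$Y(y)^2\le Ce^{8\beta|y|_1}\int_{\rm cube}Y^2$. Take the Gaussian
average. On the cube $G_e=1$ and the Gaussian density is at least $c$.
$\square$

{\em Proof of Theorem 1.} Both $\langle S_iS_j\rangle$ and $X$ depend on
$J_e$ as
\be
{\rm const}+\int\tanh(\beta J_e+h)\,\mu(dh),
\label{rep}
\ee
where the measure $\mu$ has {\em one sign} and does not depend on $J_e$.
For $\langle S_iS_j\rangle$, conditioning on $s_e$ shows that $\mu$ is a
point mass at $h_e$ of weight at most one in modulus. For $X$,
Eq.~(\ref{cavity}) shows that $\pm\mu$ is Lebesgue measure between
$h_e^{\rm P}$ and $h_e^{\rm AP}$. When $G_e=1$, $\mu$ is supported in
$[-h_0,h_0]$.

By Eq.~(\ref{test}), $\|P_b\Phi_\beta\|$ and $\|P'_b\Phi_{\beta'}\|$ are
at most $C\eta$. At $\beta'$, the derivative of Eq.~(\ref{rep}) in $J_e$
is at most $\beta'$ times the total mass of $|\mu|$. Equation
(\ref{signal}) and Lemma 3 then give
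\[
\|P_b\Phi_{\beta'}\|^2\ge c\kappa^2\delta^2
\av{G_e|\partial_e\Phi_{\beta'}|^2}
\ge c\kappa^2\delta^2\|\partial_e\Phi_{\beta'}\|^2 .
\]
Choose the direction that carries the largest part of
$\|\nabla\Phi_{\beta'}\|^2$. Since $\cA\le N/2$ and $N\delta^2\le1$, we
have $\lambda\ge\kappa^2/2$. Lemma 2 with $f=1$, $u=\hat\Phi_\beta$, and
$u'=\hat\Phi_{\beta'}$ yields
\[
2(1-Q_T)\ge c\kappa^4\delta^2\chi_J-C\eta^2N^{2p+1}\delta^{-2}.
\]
The last term is at most $C\delta^8$, while $\chi_J\ge c/N\ge c\delta^2$.
This proves Eq.~(\ref{thm1}).

Finally, the $j$th derivative of $\Phi$ in $\beta$ is at most
$C(\sum_e|J_e|)^j$ for $j=1,2$, so that
$\|\partial_\beta^2\hat\Phi\|\le N^C$. Hence
$\chi_T^{1/2}\ge[2(1-Q_T)]^{1/2}/|\delta|-N^C|\delta|$. Taking for
$|\delta|$ a sufficiently high fixed power of $1/N$ gives
Eq.~(\ref{thm1b}). $\square$

{\em Proof of Eq.~(\ref{thm3}).} Let $\cF=\beta^{-1}\ln Z$, let $\cF'$
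be the same at $\beta'$, and put $t=\delta^2$. Since
$\partial_e\cF=m_e$, the Poincar\'e inequality in each star gives
\[
MD_T=\|\nabla(\cF'-\cF)\|^2\ge\big(\cF'-\cF,\cA(\cF'-\cF)\big).
\]
The part of $\ln\cosh(\beta J_e+h)$ that is odd in $J_e$ equals
$\frac12\int_{-h}^h\tanh(\beta J_e+y)\,dy$. Thus $\|P_b\cF\|$ and
$\|P'_b\cF'\|$ are at most $C\eta$. With $h_e$ and $m_e$ now taken at
$\beta'$, we also have
\[
P_b\cF'=G_e\nu_\beta(J_e)\gamma(h_e),\quad
\gamma(h)=\frac1{2\beta'}\int_{-h}^hg(\beta',y)\,dy .
\]
Here $\gamma(0)=0$, and by Eq.~(\ref{signal})
\be
|\gamma(h)-\gamma(h^*)|\ge c\kappa|\delta|\,|h-h^*|
\quad\text{on }[-h_0,h_0].
\label{mono}
\ee
Apply Lemma 2 with $f=\cA$. Using
$\kappa^2\min(1,t\cA)/(3t)\le\cA\lambda\le1/(2\epsilon^2)$, we obtain
\be
MD_T\ge\frac{\kappa^2}{12t}\sum_b\mathcal E(P_b\cF')-CM\delta^8,
\label{step1}
\ee
where $\mathcal E(v)=(v,\min(1,t\cA)v)$.

The form $\mathcal E$ measures sensitivity to disorder. Let $J^b$ be
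obtained from $J$ by resampling each star other than $b$ independently
with probability $1-e^{-t}$. Write $\Delta_bv=v(J)-v(J^b)$. Then
$\frac12\|\Delta_bv\|^2=(v,[1-e^{-t(\cA-A_b)}]v)$. If $v=A_bv$, a
comparison of eigenvalues gives
\be
\tfrac12\mathcal E(v)\le t\|v\|^2+\tfrac12\|\Delta_bv\|^2\le2\mathcal E(v).
\label{equiv}
\ee
We use this twice, to compare both $D_T$ and $D_J$ with
\[
B=Mt+\sum_b\sum_{e\in b}\|\Delta_bm_e\|^2 .
\]

First take $v=P_b\cF'$. Equation (\ref{mono}), the bound
$|\Delta_bm_e|\le|\Delta_bh_e|$, and Lemma 3 give
$\|\Delta_bv\|^2\ge c\kappa^2t\|\Delta_bm_e\|^2$. Moreover
$\|v\|^2\ge c\kappa^2t\av{G_eh_e^2}\ge c\kappa^2t$. For the last step,
take a plaquette through $e$. With probability at least $c$ its three
other couplings lie in $[1/2,1]$, and all remaining couplings touching
it are so small that $G_e=1$ and
$\tanh h_e\ge\frac12\tanh^3(\beta'/2)$. With the best choice of
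direction, Eq.~(\ref{step1}) becomes
\be
MD_T\ge c\kappa^4B ,
\label{step2}
\ee
the error term being absorbed because $B\ge M\delta^2$.

Next take $v=A_b\cF'$. The Poincar\'e inequality in the star $b$ gives
$\|v\|^2\le2d$ and
$\|\Delta_bv\|^2\le\sum_{e\in b}\|\Delta_bm_e\|^2$. Summing
Eq.~(\ref{equiv}) over $b$,
\be
\big(\cF',\cA\min(1,t\cA)\cF'\big)\le2B .
\label{step3}
\ee

It remains to pass from resampling to the Gaussian perturbation. For
$\Delta J=|\delta|$,
\begin{align}
MD_J&=2\big(\cF',\cN(1-\rho^{\cN-1})\cF'\big)\label{DJ}\\
&\le2\big(\cF',\cN\min(1,t\cN)\cF'\big).\nonumber
\end{align}
In the Hermite basis $\cA$ counts the stars of nonzero degree. For
$r\ge1$ let $\cN_r$ be the sum of those $n_e$ that exceed $r$. Then
$\cN\le2dr\cA+\cN_r$, and so
\[
\cN\min(1,t\cN)\le16d^2r^2\cA\min(1,t\cA)+4\cN_r .
\]
As $|\tanh z|\le1$ for $|{\rm Im}\,z|\le\pi/4$, Cauchy's estimate and
Eq.~(\ref{cavity}) give
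\[
\big(\cF',n_e(n_e-1)\cdots(n_e-j)\cF'\big)
=\|\partial_e^{j+1}\cF'\|^2\le(Cj)^{2j}.
\]
For $r\ge2j$ this implies $(\cF',\cN_r\cF')\le M(2C^2j^2/r)^j$. Choose
$j=\lceil\ln(1/t)\rceil$ and $r=6C^2j^2$, so that the right side is at
most $Mt\le B$. With Eq.~(\ref{step3}) we get $MD_J\le C\ln^4(1/t)\,B$.
Together with Eq.~(\ref{step2}) this is Eq.~(\ref{thm3}). $\square$

\paragraph*{Upper bounds}

Conditioned on one or several equilibrium spin configurations, the
couplings have a density of the form required in Eq.~(\ref{BL}), because
$\ln Z$ is convex in $J$. This fact was combined with gauge symmetry in
mean-field models by Aronow and Lopatto \cite{al1}; see also
Ref.~\cite{bmo}. We apply it to walls and to the entropy.

{\em Proof of Theorem 2.} The first inequality in Eq.~(\ref{thm2}) is
Eq.~(\ref{thm1b}), and the second follows from Eq.~(\ref{chi}).

For the third, note that the weight $e^{\beta J\cdot(s+s')}$ of the pair
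$(s,s')$ does not involve the bonds of $\Gamma$. Let
$e\in\Gamma\setminus W$, and consider the sites that can be reached from
a designated end of $e$ without using $\Gamma$. Flip these sites in both
replicas. This involution preserves $\Gamma$ and the weight, and it
reverses $s_e$. Hence $w_e=\langle s_e1_{e\in\Gamma}\rangle
=\langle s_e1_{e\in W}\rangle$, and
\be
\Delta E=2\sum_eJ_ew_e=2\Big\langle\sum_{e\in W}J_es_e\Big\rangle .
\label{dE}
\ee
Given $(s,s')$, the density of $J$ is proportional to
\[
\exp\big[-|J|^2/2+\beta J\cdot(s+s')-\ln Z^{\rm P}-\ln Z^{\rm AP}\big].
\]
The map $J_e\to s_es'_eJ_e$ reverses the couplings on $\Gamma$. It is a
gauge transformation followed by a reversal of the AP seam, so it
exchanges $Z^{\rm P}$ and $Z^{\rm AP}$ and preserves this density.
Therefore $\sum_{e\in W}J_es_e$ has conditional mean zero. By
Eq.~(\ref{BL}) its conditional mean square is at most $|W|$. Jensen's
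inequality in Eq.~(\ref{dE}) completes Eq.~(\ref{thm2}).

The entropy of the wall is $\beta\partial_\beta X-X$. Its mean square is
at least $\beta^2\chi_T\|X\|^2$ by Eq.~(\ref{chi}). The upper bound
follows from
$\|X\|^2\le\|\nabla X\|^2\le4\beta^2\av{\langle|W|\rangle}$. $\square$

{\em Proof of Eq.~(\ref{thm3b}).} We first bound the fluctuations of the
total entropy $\Sigma=\langle V\rangle$, where $V=\ln Z-\beta J\cdot s$.
By gauge invariance $V$ is a function of the variables $K_e=J_es_e$
alone. Given the spins, $K$ has density proportional to
$e^{-|K|^2/2-V(K)}$, whatever the spins are. Let $\mathbf C$ be the
thermal covariance matrix of the $s_e$. Equation (\ref{BL}) gives
\begin{align*}
{\rm Var}\,\Sigma\le{\rm Var}\,V
&\le\beta^2\av{\langle(s-m)\cdot(1+\beta^2\mathbf C)^{-1}(s-m)\rangle}\\
&=\av{{\rm Tr}\,\beta^2\mathbf C(1+\beta^2\mathbf C)^{-1}}\\
&\le\sum_e\av{\min(1,\beta^2\mathbf C_{ee})},
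\end{align*}
where the last step uses the concavity of $x/(1+x)$. By
Eq.~(\ref{cavity}), $\mathbf C_{ee}\le4e^{-2|y|}$ with
$y=\beta J_e+h_e$, and the density of $y$ is at most $T/\sqrt{2\pi}$.
For $T\le2$ the integral over $y$ yields
\be
{\rm Var}\,\Sigma\le\frac{MT}{\sqrt{2\pi}}\Big(1+2\ln\frac2T\Big)
\le MT\ln\frac4T .
\label{entropy}
\ee

Now let $\Psi=\cF(T_2)-\cF(T_1)=\int_{T_1}^{T_2}\Sigma\,dT$. Integrating
the standard deviation in Eq.~(\ref{entropy}),
\[
{\rm Var}\,\Psi\le\tfrac49M\ln(4/T_1)\,(T_2^{3/2}-T_1^{3/2})^2 .
\]
We split $MD_T=(\Psi,\cN\Psi)$ as
\[
\big(\Psi,\cN(1-\rho^{\cN-1})\Psi\big)+\big(\Psi,\cN\rho^{\cN-1}\Psi\big).
\]
By the identity (\ref{DJ}) and the triangle inequality, the first term
is at most $M$ times the sum of the two values of $D_J$. The second is
at most ${\rm Var}\,\Psi/(1-\rho)$. Finally $1-\rho\ge\Delta J^2/4$ for
$\Delta J\le1$. $\square$

\paragraph*{Conclusions}

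At any positive temperature, the Gaussian Edwards-Anderson model is at
least as sensitive to temperature as to disorder, at the level of
exponents and for each of the three measures considered here. In 3D, the
numerical estimates $d_{\rm s}\approx2.6$ and $\theta\approx0.2$ quoted
in Ref.~\cite{kk} turn Eq.~(\ref{exponents}) into
$1.1\lesssim\zeta_T\lesssim1.3$. The two chaos exponents are equal if
the wall has a single fractal dimension, $d_W=d_{\rm s}$. No separate
assumption on its entropy is then needed.

Theorem 3 persists in the thermodynamic limit. If there
$D_J\sim\Delta J^{\alpha_J}$, uniformly near a given temperature, and
$D_T\sim|\delta|^{\alpha_T}$, then optimizing Eq.~(\ref{thm3b}) over
$\Delta J$ gives
\be
\frac{2\alpha_J}{2+\alpha_J}\le\alpha_T\le\alpha_J .
\ee
The heuristic droplet value $\alpha_J=(d-d_{\rm s})/\zeta\approx0.36$
would leave the window $0.31\lesssim\alpha_T\lesssim0.36$. In
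Eq.~(\ref{thm3b}) a small change $\Delta T$ enters only through
$\sqrt{T\ln(4/T)}\,\Delta T$, in line with the weakness of temperature
chaos seen at low $T$ \cite{kk,wmk}.

We have not proved that the two scaling functions coincide, nor that
$d_W=d_{\rm s}$. For the spin overlap the comparison is limited to
$|\delta|\le N^{-1/2}$, and the divergence of $\chi_T$ is deduced from
spin-glass order, which we do not establish. The constants in the lower
bounds are not uniform as $T\to0$.

\end{document}
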